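\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{Algorithm}{Algorithm}
\newcommand{\eps}{\varepsilon}
\newcommand{\calX}{\mathcal X}
\newcommand{\WO}{\mathsf{WO}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\dt}{\widetilde d}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\med}{median}
\DeclareMathOperator{\tr}{tr}

\title{A Simple Construction of Fair Coresets\\ in the Weak-Strong Oracle Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braverman et al.\ (ICML 2025) constructed $(1+\eps)$-coresets for fair $k$-median from a randomly corrupted distance oracle and $\Ot(k)$ exact point queries per class of points. We give a short, self-contained proof of this theorem, with a coreset that is smaller by a factor of $k$. It needs no initial approximate clustering and no rings. One loop with a doubling radius cuts the input into cells, and the coreset consists of one random point from each cell.

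The theorem was also stated with $\Ot(k)$ exact \emph{edge} queries, although its original proof, like our short one, supports only $\Ot(k^2)$. A separate argument recovers the $\Ot(k)$ edge bound for all $k$. It meets the stated running time only when $k$ is at most a fixed power of the input size.
\end{abstract}

\section{Introduction}
In $k$-median clustering we are given a metric space $(\calX,d)$ on $n$ points. We choose at most $k$ centers and assign the points to them so that the total distance travelled is small. A coreset is a small weighted subset on which all such solutions can be evaluated up to a factor $1\pm\eps$.

\paragraph{Fair clustering.}
In the fair version, which goes back to Chierichetti, Kumar, Lattanzi, and Vassilvitskii~\cite{CKLV17}, the points belong to known, possibly overlapping groups. The share of each group in each cluster must lie in a prescribed interval. Points that belong to exactly the same groups form a \emph{class}, and $\Lambda$ denotes the number of classes.\footnote{These are the ``distinct groups'' of the reduction from \cite{HJV19} through which $\Lambda$ enters the bounds of \cite{BDJ+25}.}

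\paragraph{Weak-strong oracle model.}
Bateni, Dharangutte, Jayaram, and Wang~\cite{BDJW24} proposed the following model for data whose true distances are expensive to obtain.

\begin{definition}[Weak-strong oracle model]
Each pair of distinct points is \emph{corrupted} independently with probability at most $1/3$. The weak oracle answers $\WO(x,y)=d(x,y)$ on every other pair, including $x=y$. Its answers on corrupted pairs are fixed by an adversary who knows $d$ and all the corrupted pairs. The strong oracle comes in two forms. \emph{Point queries} reveal the distance between any two queried points. An \emph{edge query} reveals one distance.
\end{definition}

The main theorem of Braverman, Dharangutte, Jiang, Nguyen, Wang, Zhang, and Zhou~\cite[Theorem~1]{BDJ+25} gives a fair $k$-median coreset of size $\Ot(\Lambda k^2/\eps^2)$ in this model. It uses $\Ot(\Lambda k)$ strong queries, $\Ot(\Lambda nk)$ weak queries, and $\Ot(\Lambda(nk+k^2/\eps^2))$ time, where $\Ot$ hides powers of $\log n$. Much of the proof is spent on recovering, from unreliable distances, the rings around an approximate clustering. This raises a question: \emph{can the coreset be built without clustering the data first?}

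\subsection{Our Contributions}
We show that it can, and that each of the four bounds is met or improved.

\begin{theorem}\label{thm:fair}
For $\eps\in(0,1)$, a fair $(k,\eps)$-coreset for $k$-median of size $O(\Lambda k\eps^{-2}\log^3 n)$ can be computed with high probability using $O(\Lambda k\log^2 n)$ strong point queries, $O(nk\log^2 n)$ weak queries, and $O(nk\log^2 n)$ time.
\end{theorem}

Theorem~\ref{thm:fair} follows from the case of one class, which corresponds to \cite[Theorem~2]{BDJ+25}.

\begin{theorem}\label{thm:assign}
For $\eps\in(0,1)$ and $P\subseteq\calX$, an assignment-preserving $(k,\eps)$-coreset of $P$ of size $O(k\eps^{-2}\log^3 n)$ can be computed with high probability using $O(k\log^2 n)$ strong point queries, $O(|P|k\log^2 n)$ weak queries, and $O(|P|k\log^2 n)$ time.
\end{theorem}

The proof of these two theorems uses only basic linear programming and the Chernoff--Hoeffding bounds.

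\paragraph{Edge queries.}
The statements in \cite{BDJ+25} add, in parentheses, that the same number of \emph{edge} queries suffices. The proof there does not establish this. Its first step is the constant-factor algorithm of \cite{BDJW24}, which uses $\Ot(k^2)$ edge queries, and \cite{BDJW24} prove an $\Omega(k^2)$ lower bound for that task. Our short proof likewise gives Theorem~\ref{thm:fair} with $O(\Lambda k^2\log^3 n)$ edge queries. An additional argument brings the dependence on $k$ down to linear.

\begin{theorem}\label{thm:edge}
In Theorem~\ref{thm:fair}, the point queries can be replaced by $O(\Lambda k\log^3 n)$ edge queries, at either one of the following costs.
\begin{enumerate}
\item[(i)] The size and weak-query bounds are unchanged, and the time is $n^{O(\log n)}$.
\item[(ii)] The size grows by $O(\Lambda k^2\log n)$, the number of weak queries by $O(\Lambda k^4\log^3 n)$, and the time by $\Lambda\poly(k\log n)$.
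\end{enumerate}
The same holds for Theorem~\ref{thm:assign}, with $\Lambda=1$.
\end{theorem}

Thus in the edge model, (i) gives the size and both query bounds of \cite{BDJ+25} for every $k$. Part (ii) gives all four bounds when $k\le n^{\gamma}$, for an absolute constant $\gamma>0$. One case of the original statement is \emph{not} proved here: the stated running time together with $\Ot(\Lambda k)$ edge queries when $k>n^\gamma$.

\subsection{Technical Overview}
The proof in \cite{BDJ+25} has three stages. It first calls the clustering algorithm of \cite{BDJW24}, an adaptation of Meyerson's sketch. It then peels each cluster into approximate rings and relates their diameters to the cost. Finally, it analyzes a sample of each peeled set by relocating far centers, rounding capacities, repairing assignments, and applying McDiarmid's inequality. The dual argument of Prabhu, Schwiegelshohn, Shyam, and Waingarten~\cite{PSSW26} can now shorten the third stage. It leaves the first two in place, since it also starts from rings around a constant-factor solution.

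We replace those two stages by one loop. In a round with radius $R$, we sample the set $U$ of remaining points and remove everything near a dense part of the sample. Then we double $R$. Apart from $2\OPT/R$ points far from the optimal centers, at most a quarter of $U$ survives the round. This gives the invariant
\[
R\,|U|\le 8\,\OPT,
\]
although the algorithm never estimates $\OPT$. We cut the removed points into cells of size about $|U|/m$ and diameter $O(R)$, so each cell has size times diameter $O(\OPT/m)$. For such cells the sampling analysis is a single application of Hoeffding's inequality to the dual.

The set $U$ depends on earlier weak answers, so the adversary can correlate it with the corrupted pairs. Doubling the radius deals with this too. A ball that is far from the previously used ones has lost no points, so its sample is unaffected by the adversary.

\subsection{Additional Related Work}
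\paragraph{Coresets for fair clustering.}
Ring sampling is due to Chen~\cite{Che09}, and was extended to capacities by Cohen-Addad and Li~\cite{CL19}. The reduction of fairness to one class is from Huang, Jiang, and Vishnoi~\cite{HJV19}. Proving concentration for the dual of the assignment problem is the idea of \cite{PSSW26}, who obtain size $O(k\eps^{-2}\log n)$ when all distances are known; see also \cite{PSS26}. Step~III of our analysis is a stripped-down form of their argument. Keeping one point per cell goes back to Har-Peled and Mazumdar~\cite{HM04}, and balancing the population of a cell against its width to Frahling and Sohler~\cite{FS05}.

\paragraph{Weak-strong oracle models.}
The median estimator that we use is from \cite{BDJW24}, and one round of our loop resembles a round of their $k$-center algorithm. Repeated sampling and removal for $k$-median appears in Mettu and Plaxton~\cite{MP04}. Later clustering algorithms in the model include \cite{PBJ26} and the simpler $k$-center algorithm of \cite{FJV26}.

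For edge queries we borrow from clustering with a faulty same-cluster oracle. Exhaustive search for a small dense subgraph is used by Mazumdar and Saha~\cite{MS17}. Semidefinite relaxations are a standard tool against semi-random noise~\cite{FK01,DMT22}. Polynomial-time algorithms in that setting also pay an additive $\poly(k)$ in queries~\cite{PZ21}. A union bound over all sets of logarithmic size is used with corrupted distances in \cite{AGJ+26}.

\subsection{Road Map}
Section~\ref{sec:prelim} fixes definitions. Section~\ref{sec:main} contains the whole proof of Theorems~\ref{thm:fair} and~\ref{thm:assign}. Section~\ref{sec:edge} proves Theorem~\ref{thm:edge}.

\section{Preliminaries}\label{sec:prelim}
As in \cite{BDJW24,BDJ+25}, the aspect ratio is polynomial. We normalize so that $1\le d(x,y)\le\Delta=\poly(n)$ for $x\ne y$. ``With high probability'' means with probability at least $1-n^{-D}$, for any constant $D$ chosen in advance.

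\paragraph{Assignment-preserving and fair coresets.}
A weighted subset of $P\subseteq\calX$ is a function $w:P\to\mathbb R_{\ge0}$, and its size is the size of its support. We identify $P$ with the all-ones function. A \emph{center set} is a nonempty $C\subseteq\calX$ with $|C|\le k$. An \emph{assignment} of $w$ to $C$ is a map $\sigma:P\times C\to\mathbb R_{\ge0}$ with $\sum_c\sigma(x,c)=w(x)$ for all $x$. Its cost is $\sum_{x,c}\sigma(x,c)d(x,c)$. For $\Gamma:C\to\mathbb R_{\ge0}$ with the same total as $w$, let $\cost(w,C,\Gamma)$ be the least cost of an assignment that sends weight $\Gamma(c)$ to each $c$.

\begin{definition}[Assignment-preserving coreset]
A weighted subset $w$ of $P$ with total weight $|P|$ is an assignment-preserving $(k,\eps)$-coreset if, for all $C$ and $\Gamma$,
\[
|\cost(w,C,\Gamma)-\cost(P,C,\Gamma)|\le\eps\cost(P,C,\Gamma).
\]
\end{definition}

\begin{definition}[Fair coreset]
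An assignment is $(\alpha,\beta)$-fair if each group $j$ supplies between an $\alpha_j$ and a $\beta_j$ fraction of the weight sent to each center. A weighted subset $w$ of $\calX$ is a fair $(k,\eps)$-coreset if, for all $C,\alpha,\beta$, the least cost of a fair assignment of $w$ to $C$ is within a factor $1\pm\eps$ of that for $\calX$, or neither has a fair assignment.
\end{definition}

\paragraph{Concentration.}
Hoeffding's inequality says that a sum of independent variables, lying in intervals of lengths $\ell_i$, exceeds its mean by $u$ or more with probability at most $\exp(-2u^2/\sum_i\ell_i^2)$. We use the Chernoff bound in the following form. Except with probability $e^{-u/6}$, a sum of independent indicators is at least $u$ if its mean is at least $2u$, and is less than $u$ if its mean is at most $u/2$. Both bounds also hold for the number of marked elements in a uniform sample without replacement~\cite{Hoe63}.

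\section{Fair Coresets for $k$-Median Clustering}\label{sec:main}
Fix $P\subseteq\calX$. Let $B(a,R)=\{y\in P:d(a,y)\le R\}$, and let $\OPT=\min_C\sum_{x\in P}d(x,C)$, the minimum being over center sets. For a sufficiently large constant $\kappa$, put
\[
t=20\lceil\kappa\log n\rceil,\qquad s=8kt,\qquad m=\lceil\kappa k\eps^{-2}\log^2n\rceil,\qquad L=\lceil\log_2(8n\Delta)\rceil=O(\log n).
\]

\paragraph{The algorithm.}
We keep a growing set $A$ of \emph{anchors}. Each anchor $a$ comes with estimates $\dt(x,a)$ for all $x\in P$. In the round with radius $R$, a point $x$ is \emph{free} if $\dt(x,a)>8R$ for every $a$ currently in $A$.

\begin{Algorithm}\label{alg:main}
Set $U\gets P$ and $A\gets\emptyset$. For $R=1,2,4,\dots,2^{L-1}$, as long as $|U|>s$:
\begin{enumerate}
\item \textbf{Sampling.} Draw a uniform $s$-subset $S$ of $U$ and query the strong oracle on it.
\item \textbf{Anchors.} Consider each $a\in S$ in turn. If $a$ is free and $W_a:=S\cap B(a,R)$ has at least $t$ points, add $a$ to $A$ and set
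\[
\dt(x,a)=\med\{\WO(x,y):y\in W_a\}\qquad\text{for all }x\in P.
\]
\item \textbf{Peeling.} Let $h=\lceil|U|/m\rceil$. Remove from $U$ every $x$ with $\dt(x,a)\le11R$ for some $a\in A$, and attach $x$ to one such $a$. Cut the points just attached to each anchor into \emph{cells} of size $h$ and at most one smaller cell.
\end{enumerate}
After the loop, make each point of $U$ a cell of its own. From each cell $T$, independently, output one uniformly random point $x_T$ with weight $|T|$.
\end{Algorithm}

\paragraph{The analysis.}
If $|P|\le s$, the output is $P$ itself, so assume $|P|>s$. We show that the estimates are accurate, that the cells are small, and that small cells give a coreset.

\medskip\noindent\textbf{Step I: the estimates are accurate.}

\begin{lemma}\label{lem:est}
With high probability, every anchor $a$ satisfies $|\dt(x,a)-d(x,a)|\le R$ for all $x\in P$, where $R$ is the radius of the round that created $a$.
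\end{lemma}

\begin{proof}
Call $y$ \emph{bad for} $x$ if the pair $\{x,y\}$ is corrupted. There are at most $nL$ balls $B(a,R)$ with $a\in P$ and $R$ a radius of the loop, and they do not depend on the corruption. By Hoeffding's inequality, with probability at least $1-n^2Le^{-2t/225}$, in each such ball with at least $t$ points, at most a $0.4$ fraction is bad for any one $x$. Fix a weak oracle with this property.

Condition on the history before a round, and consider a ball $B=B(a,R)$ \emph{contained in $U$}. Given its size, $S\cap B$ is a uniform subset of $B$. So with probability at least $1-n^2e^{-t/200}$, for all such $B$ and all $x$,
\begin{equation}\label{eq:bad}
|S\cap B|\ge t\quad\Longrightarrow\quad\text{at most a $0.45$ fraction of $S\cap B$ is bad for $x$.}
\end{equation}

Assume this in all rounds, and induct on the anchors. Let $a$ be created at radius $R$. It is free at that moment, so it is more than $7R$ from every earlier anchor. A point removed at a radius $R'\le R/2$ is within $12R'\le6R$ of an earlier anchor. Hence no point of $B(a,R)$ has been removed, and \eqref{eq:bad} applies. More than half of the values $\WO(x,y)$, $y\in W_a$, therefore equal $d(x,y)$ and lie within $R$ of $d(x,a)$. So does their median.
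\end{proof}

We assume this conclusion from now on. The anchors created in one round are then more than $7R$ apart, so their sets $S\cap B(a,R)$ are disjoint. Thus a round creates at most $s/t=O(k)$ anchors.

\medskip\noindent\textbf{Step II: the cells are small.}

\begin{lemma}\label{lem:cells}
With high probability, the loop leaves at most $s$ points and cuts at most $2mL$ cells, and every cell $T$ satisfies $|T|\diam(T)\le384\,\OPT/m$.
\end{lemma}

\begin{proof}
We claim that $R|U|\le8\OPT$ at the start of each round. Initially $R=1$ and $\OPT\ge|P|-k\ge|P|/2$, so the claim holds.

Consider a round. At most $2\OPT/R$ points of $U$ are farther than $R/2$ from a fixed optimal center set. The other points of $U$ split, by nearest center, into at most $k$ sets of diameter at most $R$. Call such a set $K$ \emph{heavy} if $|K|\ge|U|/(4k)$. A heavy set receives at least $2t$ samples in expectation, and so at least $t$ with high probability. Take $a\in K\cap S$. Then $|S\cap B(a,R)|\ge t$, so either $a$ was not free at its turn or it became an anchor. In both cases it is not free after line~2, that is, $\dt(a,a')\le8R$ for some anchor $a'$. Every $x\in K$ now has
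\[
\dt(x,a')\le d(x,a')+R\le d(a,a')+2R\le\dt(a,a')+3R\le11R
\]
and is removed. The set $U'$ of survivors therefore satisfies
\[
2R\,|U'|\le2R\left(\frac{2\OPT}{R}+\frac{|U|}{4}\right)=4\OPT+\frac{R|U|}{2}\le8\OPT,
\]
which proves the claim. As $2^L\ge8\OPT$, the last inequality also shows that at most one point survives all $L$ rounds. So the loop ends with $|U|\le s$.

A round cuts at most $m+|A|\le m+Ls/t\le2m$ cells. Each lies within $12R$ of its anchor. If a cell $T$ is not a singleton, then $|U|>m$ and $h\le2|U|/m$. Hence $|T|\diam(T)\le(2|U|/m)\cdot24R\le384\,\OPT/m$.
\end{proof}

\noindent\textbf{Step III: small cells give a coreset.}
Following \cite{PSSW26}, we pass to the dual, where the cost is a sum over points.

\begin{lemma}\label{lem:dual}
There is a family $\mathcal F$ of at most $n^{4k}$ functions on $P$, each $1$-Lipschitz, such that for every weighted subset $w$ of total weight $|P|$ and all $C,\Gamma$,
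\[
|\cost(w,C,\Gamma)-\cost(P,C,\Gamma)|\le\max_{f\in\mathcal F}\Bigl|\sum_{x\in P}w(x)f(x)-\sum_{x\in P}f(x)\Bigr|.
\]
\end{lemma}

\begin{proof}
The dual of the assignment problem maximizes $\sum_c\Gamma(c)\lambda_c+\sum_xw(x)u_x$ subject to $u_x+\lambda_c\le d(x,c)$. The best choice of $u_x$ is $f_{C,\lambda}(x):=\min_{c\in C}(d(x,c)-\lambda_c)$, which is $1$-Lipschitz in $x$. By strong duality,
\begin{equation}\label{eq:dual}
\cost(w,C,\Gamma)=\max_{\lambda\in\mathbb R^C}\Bigl(\sum_c\Gamma(c)\lambda_c+\sum_xw(x)f_{C,\lambda}(x)\Bigr).
\end{equation}
Since $w$ and $\Gamma$ have equal totals, adding a constant to $\lambda$ changes nothing. So we fix one coordinate of $\lambda$ to $0$.

Consider the at most $n^3$ hyperplanes $\lambda_c-\lambda_{c'}=d(x,c)-d(x,c')$, for $x\in P$ and $c\ne c'$. They cut $\mathbb R^{|C|-1}$ into closed polyhedra, on each of which the objective in \eqref{eq:dual} is affine. None of these polyhedra contains a line, because every coordinate axis is normal to one of the hyperplanes. The maximum is therefore attained at a vertex. There are at most $n^{3(k-1)}$ vertices, and they depend on neither $w$ nor $\Gamma$.

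Let $\mathcal F$ consist of the functions $f_{C,\lambda}$ for the at most $n^k$ center sets $C$ and their vertices $\lambda$. Apply \eqref{eq:dual} to $w$ and to $P$. The two maxima range over the same vertices and share the term $\sum_c\Gamma(c)\lambda_c$, so the bound follows.
\end{proof}

\paragraph{Wrapping up the proof of Theorem~\ref{thm:assign}.}
Fix cells as in Lemma~\ref{lem:cells}, and let $f\in\mathcal F$. The variables $|T|f(x_T)$ are independent. Each has mean $\sum_{x\in T}f(x)$ and lies in an interval of length $|T|\diam(T)$, which is zero for a singleton. By Hoeffding's inequality,
\[
\Pr\Bigl[\Bigl|\sum_T|T|f(x_T)-\sum_{x\in P}f(x)\Bigr|>\eps\OPT\Bigr]
\le2\exp\Bigl(-\frac{2\eps^2}{2mL\,(384/m)^2}\Bigr)=n^{-\Omega(\kappa k)}.
\]
For large $\kappa$ we may take a union bound over $\mathcal F$. The output has total weight $|P|$, so by Lemma~\ref{lem:dual} its error is at most $\eps\OPT\le\eps\cost(P,C,\Gamma)$ for all $C$ and $\Gamma$.

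The size is at most $2mL+s=O(k\eps^{-2}\log^3n)$. A round makes $s$ point queries, or $s^2$ edge queries. It makes at most $|P|s$ weak queries, because its sets $W_a$ are disjoint. With linear-time median selection it takes $O(|P|(s+|A|))=O(|P|k\log n)$ time. There are at most $L$ rounds. \qed

\paragraph{Wrapping up the proof of Theorem~\ref{thm:fair}.}
As in \cite{HJV19}, apply Theorem~\ref{thm:assign} to each class $P_i$ and take the union of the outputs $w_i$. Since $\Lambda\le n$, all runs succeed with high probability. Whether an assignment is fair depends only on the weights $\Gamma_i(c)$ that class $i$ sends to center $c$. So the fair cost of $\calX$ is the minimum of $\sum_i\cost(P_i,C,\Gamma_i)$ over a certain set of tuples $(\Gamma_i)_i$. Each $w_i$ has total weight $|P_i|$, so the fair cost of the union is the minimum of $\sum_i\cost(w_i,C,\Gamma_i)$ over the same set. Corresponding terms agree within a factor $1\pm\eps$. The resource bounds add up as stated, because $\sum_i|P_i|=n$. \qed

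\section{Fair Coresets with Few Edge Queries}\label{sec:edge}
To prove Theorem~\ref{thm:edge} it suffices, as above, to treat one class $P$. We replace lines~1 and~2 of Algorithm~\ref{alg:main}. The analysis of Section~\ref{sec:main} remains valid as long as $S$ is a uniform subset of $U$ of size $s=O(kt)$ and the following conditions hold.
\begin{enumerate}
\item[(A)] Each new anchor $a$ is free when chosen, and $|S\cap B(a,R)|\ge t$.
\item[(B)] $W_a$ consists of all but fewer than $t/20$ points of $S\cap B(a,R)$.
\item[(C)] When peeling begins, each heavy set contains a point that is not free.
\end{enumerate}
The only relaxation is (B). It is harmless: by \eqref{eq:bad}, the fraction of $W_a$ that is bad for $x$ is at most $0.45/0.95<1/2$.

\paragraph{The algorithm.}
We use the weak oracle to locate a dense set before making any edge queries. Put $b=80t$ for part~(i) and $b=80kt$ for part~(ii). Put $q=8kb$, raise $s$ to $640kt\le q$, and run the loop only while $|U|>q$.

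Given $Q\subseteq U$, a \emph{candidate} is a symmetric matrix $Y$, indexed by the free points of $Q$, with
\[
0\le Y_{uv}\le Y_{uu},\qquad\sum_vY_{uv}=bY_{uu},\qquad\tr Y=b,\qquad\sum_{(u,v):\,\WO(u,v)\le R}Y_{uv}\ge0.6\,b^2.
\]
Its entries sum to $b^2$. A \emph{block} is the $0/1$ indicator matrix of $K\times K$ for a set $K$ of $b$ free points of $Q$.

In part~(i), the \emph{search} tries all blocks and returns one that is a candidate. In part~(ii), it maximizes the least eigenvalue, a concave function, over the polytope of candidates to within $1/q$. This takes time $\poly(q)$ by the ellipsoid method~\cite{GLS88}. It returns the result $Y$ if $Y+I/q$ is positive semidefinite. In all other cases the search fails.

\begin{Algorithm}[replacing lines 1 and 2]\label{alg:edge}
Draw a uniform $q$-subset $Q$ of $U$ and a uniform $s$-subset $S$ of $Q$. Query $\WO$ on all pairs in $Q$. While the search returns a candidate $Y$:
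\begin{enumerate}
\item[(a)] Pick $a$ with probability $Y_{aa}/b$. Query each edge $(a,v)$ independently with probability $20tY_{av}/(bY_{aa})$. Repeat this trial, with a new $a$ each time, until one trial finds a set $N$ of $t$ points in $B(a,R)$.
\item[(b)] Query the edge $(a,y)$ for every $y\in S$ with $\med\{\WO(y,v):v\in N\}\le2R$. Let $W_a$ consist of those $y$ found to lie in $B(a,R)$. Add $a$ to $A$ and define $\dt(\cdot,a)$ as before.
\end{enumerate}
\end{Algorithm}

\paragraph{The analysis.}
We first record a property of the corruption. With high probability,
\begin{equation}\label{eq:rect}
\text{at most $0.4|M||N|$ pairs in $M\times N$ are corrupted, whenever $|M|,|N|\ge t/20$.}
\end{equation}
Indeed, an unordered pair occurs at most twice in $M\times N$, so Hoeffding's inequality bounds the failure probability for fixed $M,N\subseteq\calX$ by $e^{-|M||N|/225}\le e^{-t(|M|+|N|)/9000}$. There are at most $n^{|M|+|N|}$ choices of sets with given sizes.

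\begin{lemma}\label{lem:search}
With high probability, every search has two properties. It succeeds if $Q$ contains a set of $b$ free points of diameter at most $R$. Any matrix it returns has total weight at least $0.2b^2$ on pairs with $d(u,v)\le R$.
\end{lemma}

\begin{proof}
The block of such a set is a candidate by \eqref{eq:rect}, and it is positive semidefinite. So both searches succeed. For the second property it suffices to show that $Y$ has weight at most $0.4b^2$ on corrupted pairs. In part~(i) this is \eqref{eq:rect}.

For part~(ii), let $Z$ be the $0/1$ matrix of corrupted pairs and let $H=Z-\mathbb EZ$. We use a standard fact~\cite[Section~4.4]{Ver18}: a symmetric $q\times q$ matrix with independent centered entries in $[-1,1]$ on and above the diagonal has operator norm $O(\sqrt q+u)$, except with probability $4e^{-u^2}$. Take $u^2=2q\ln n$ and a union bound over all $q$-subsets of $\calX$. Since $q=b^2/(10t)$, every $q\times q$ principal submatrix of $H$ then has norm $O(b\sqrt{\log n/t})\le b/30$. As $H$ has zero diagonal and $Y+I/q$ is positive semidefinite with trace at most $b+1$,
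\[
\langle Z,Y\rangle=\langle\mathbb EZ,Y\rangle+\langle H,Y+I/q\rangle\le\frac{b^2}{3}+\frac{b(b+1)}{30}\le0.4\,b^2.\qedhere
\]
\end{proof}

\paragraph{Wrapping up the proof of Theorem~\ref{thm:edge}.}
We verify the three conditions. Each use of the Chernoff bound below fails with probability $e^{-\Omega(t)}$, and there are polynomially many uses.

\emph{Condition (A).} Let $p_a=\sum_{v\in B(a,R)}Y_{av}/(bY_{aa})\in[0,1]$. By Lemma~\ref{lem:search}, its mean over the choice of $a$ is at least $0.2$, so $p_a\ge0.1$ with probability at least $0.1$. For such an $a$, the trial finds $20tp_a\ge2t$ points of $B(a,R)$ in expectation. Thus line~(a) ends after $O(\log n)$ trials, each making $O(t)$ queries.

Each edge is queried with probability at most $20t/b$. If $|Q\cap B(a,R)|<b/40$, the trial finds fewer than $t/2$ points in expectation, and it fails. So the chosen anchor has $|Q\cap B(a,R)|\ge b/40$. Given $Q$, each of the at most $n$ balls with this property receives at least $(s/q)(b/40)=2t$ points of $S$ in expectation, and hence at least $t$. Finally, $a$ is free because it indexes $Y$.

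\emph{Condition (B).} By \eqref{eq:rect}, fewer than $t/20$ points $y$ have half or more of their pairs with $N$ corrupted. For every other $y$, the median in line~(b) is within $R$ of $d(y,a)$. Up to these exceptions, line~(b) therefore queries all of $S\cap B(a,R)$ and nothing outside $B(a,3R)$.

\emph{Condition (C).} A heavy set receives at least $q/(4k)=2b$ points of $Q$ in expectation, and hence at least $b$. When the search fails, Lemma~\ref{lem:search} shows that they are not all free.

\emph{Resources.} As before, a round creates at most $s/t=O(k)$ anchors, more than $7R$ apart. Line~(a) makes $O(k\log^2n)$ edge queries per round. The balls $B(a,3R)$ are disjoint, so line~(b) makes at most $s+(s/t)(t/20)=O(k\log n)$ per round. The total is $O(k\log^3n)$.

Compared with Section~\ref{sec:main}, there are at most $q$ extra singleton cells, $q^2L$ extra weak queries, and $O(kL)$ searches. In part~(i), $q=s<|P|$ whenever the loop runs, and a search takes time $n^{O(\log n)}$. In part~(ii), $q=O(k^2\log n)$ and the extra work takes time $\poly(k\log n)$. These are the stated bounds. \qed

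\end{document}
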